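# A short proof that the Sine$_\beta$ process has Paley–Wiener excess $\lfloor\sqrt{2/\beta}\rfloor$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgade, Sodin and Zeitouni proved that the Sine$_\beta$ process almost surely has Paley–Wiener excess $\lfloor\sqrt{2/\beta}\rfloor$. We give a short proof for all $\beta>0$, including the critical values at which $\sqrt{2/\beta}$ is an integer. It starts from the stochastic differential equation that constructs the process and otherwise uses only textbook tools. The same argument gives the excess in the $L^p$ Paley–Wiener space for every $0<p<\infty$.

## 1. Introduction

Let $\mathrm{PW}$ be the space of Fourier transforms of functions in $L^2[-\pi,\pi]$. By the Paley–Wiener theorem, it consists of the entire functions of exponential type at most $\pi$ that lie in $L^2(\mathbb R)$. A set $X\subset\mathbb R$ is a *uniqueness set* if no nonzero $F\in\mathrm{PW}$ vanishes on it. It has *excess* $k$ if removing any $k$ points leaves a uniqueness set, while removing any $k+1$ points does not.

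Let $X_\beta$ be the Sine$_\beta$ process [KS, VV1], the bulk limit of the $\beta$-ensembles, normalized to have intensity one. Throughout,
$$\sigma=\beta^{-1/2},\qquad \nu=\sqrt2\,\sigma=\sqrt{2/\beta}.$$

**Theorem 1** (Bourgade–Sodin–Zeitouni [BSZ]). *For every $\beta>0$, almost surely $X_\beta$ has excess $\lfloor\nu\rfloor$.*

### Previous results

For $\beta=2$, Ghosh [Gh] proved that $X_2$ is a uniqueness set, and Bufetov [Bu] proved that its excess is one.

To our knowledge, the only proof for all $\beta$ is that of [BSZ]. It transfers an optimal local law from finite $\beta$-ensembles to $X_\beta$, derives Laplace transform asymptotics from loop equations, and runs an asymptotically exact second moment argument on a regularized field. Integer $\nu$ needs a further argument across many scales.

Gorbunov [Go2] gave a simpler proof for non-integer $\nu>1$. It relies on his exponential moment bounds for $\beta\le2$, obtained from Jack polynomials [Go1], and on the ergodicity of $X_\beta$, deduced from [DM]. It does not cover $\beta>2$, and for integer $\nu$ it leaves two possible values of the excess.

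### What is new

We prove Theorem 1 in full without local laws, loop equations, estimates for linear statistics, or the ergodicity of $X_\beta$. There are three simplifications.

1. We work with the structure function $E$ of $X_\beta$. For real $x$, the main term of $\log|E(x)|$ is $\sigma(W^x-W^0)$, where each $W^x$ is *exactly* a Brownian motion. No regularization or discretization is needed.
2. Scale invariance gives a zero–one law in a few lines. Hence a second moment bound up to a constant suffices.
3. The fluctuation of $W^0$ is built into the first moment. Integer $\nu$ then needs no separate treatment.

The proof also gives a more general result. For $0<p<\infty$, let $\mathrm{PW}^p$ be the space of entire functions of exponential type at most $\pi$ that lie in $L^p(\mathbb R)$, and define the excess in $\mathrm{PW}^p$ as above.

**Theorem 2.** *For every $\beta>0$ and $0<p<\infty$, almost surely the excess of $X_\beta$ in $\mathrm{PW}^p$ is $\lfloor\kappa\rfloor$, where*
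$$\kappa=\begin{cases}\dfrac1p+\dfrac p{2\beta},& p\le\sqrt{2\beta},\\[2mm] \nu,& p\ge\sqrt{2\beta}.\end{cases}$$

This was proved in [Go2] when $\nu>1$ is not an integer and $\kappa<\lfloor\nu\rfloor+1$.

### Borrowed ideas

The reduction to integrability of a generating function is classical and is used in [Bu, BSZ, Go2]. Counting zeros by Jensen's formula goes back to Levinson [Le]. The use of a $p$-th moment and subharmonicity for the upper bound is as in [Go2].

The second moment scheme, with a Girsanov tilt, an oscillatory integral and a barrier at height $\sqrt n$, follows Holcomb and Paquette [HP], who studied the counting function of $X_\beta$. A similar barrier appears in [BSZ]. The observation that a common Gaussian fluctuation decides the integer case is due to [BSZ].

## 2. Reduction to three estimates

The only fact about $X_\beta$ that we quote is its construction by Valkó and Virág.

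**Construction** ([VV2, Theorem 1]). *Let $b_1,b_2$ be independent two-sided standard Brownian motions, and let $q$ be an independent standard Cauchy variable. The system*
$$d\mathcal A=-\mathcal B\,db_1+z\tfrac\beta8e^{\beta u/4}\mathcal B\,du,\qquad d\mathcal B=\mathcal B\,db_2-z\tfrac\beta8e^{\beta u/4}\mathcal A\,du,\qquad u\in\mathbb R,$$
*has a unique solution $(\mathcal A_u(z),\mathcal B_u(z))$, entire in $z$, that tends to $(1,0)$ uniformly on $|z|<1$ as $u\to-\infty$. The zeros of $\mathcal A_0-q\mathcal B_0$ are simple and have the law of $2\pi X_\beta$.*

The solution constructed there is strong. It equals $(1,0)$ at $z=0$, and its other Taylor coefficients at time $u$ are real iterated integrals depending only on the increments of $b_1,b_2$ before $u$.

Write $f^*(z)=\overline{f(\bar z)}$, and set
$$E_s(z)=(\mathcal A+i\mathcal B)_{4s/\beta}(2\pi z),\qquad Z_s=\tfrac{\sqrt\beta}2\,(b_2+ib_1)(4s/\beta).$$
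The real and imaginary parts of $Z$ are independent standard Brownian motions. Let $\mathcal F_s$ be generated by the increments of $Z$ before time $s$. Then $E$ is adapted, $E_s(0)=1$, and the system becomes
$$dE_s=-i\pi ze^sE_s\,ds+\sigma(E_s-E_s^*)\,dZ_s.\tag{1}$$
We realize $X_\beta$ as the zero set of the real entire function
$$G(z)=(\mathcal A_0-q\mathcal B_0)(2\pi z)=\tfrac{1+iq}2E_0(z)+\tfrac{1-iq}2E_0^*(z).\tag{2}$$

**Proposition 3.** *Fix $p>0$ and $a>\frac1p+\frac p{2\beta}$. The following hold almost surely.*

(i) *$G$ has exponential type at most $\pi$, and $(1+|x|)^{-a}G(x)\in L^p(\mathbb R)\cap L^\infty(\mathbb R)$.*

(ii) *The mean $J(R)=\frac1{2\pi}\int_0^{2\pi}\log|G(Re^{i\theta})|\,d\theta$ satisfies $\limsup_{R\to\infty}\dfrac{J(R)-2R}{\log R}\ge0$.*

(iii) *$\int_1^\infty|G(\pm x)|^px^{-p\nu}\,dx=\infty$ for both signs.*

**Proof of Theorem 1 from Proposition 3.** Let $k=\lfloor\nu\rfloor$. Whenever points are removed from $X_\beta$, let $P$ be the monic polynomial having them as its zeros.

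*Removing $k+1$ points.* Take $p=\min(2,\sqrt{2\beta})$. Then $\frac1p+\frac p{2\beta}$ equals $\nu$ if $\beta\le2$, and equals $\frac12+\frac1\beta<1$ if $\beta>2$. So (i) applies with $a=k+1$. Since $L^p\cap L^\infty\subset L^2$, the nonzero function $G/P$ belongs to $\mathrm{PW}$, and it vanishes at the remaining points.

*Removing $k$ points.* Suppose that a nonzero $F\in\mathrm{PW}$ vanishes at the remaining points. Then $H=FP/G$ is entire. Since $|F(z)|\le Ce^{\pi|\operatorname{Im}z|}$, for large $R$ we have
$$\frac1{2\pi}\int_0^{2\pi}\log|H(Re^{i\theta})|\,d\theta\le 2R-J(R)+k\log R+C.$$
If $H$ had at least $k+1$ zeros, Jensen's formula would bound the left side below by $(k+1)\log R-C$, contradicting (ii). So $H$ has finitely many zeros.

Hadamard's factorization of $FP$ and $G$ now shows that $H$ is $e^{cz}$ times a nonzero polynomial, for some $c\in\mathbb C$. Hence $|H|$ is bounded away from zero far out on at least one of the two real half-lines. There $|G(x)|\le C|x|^\nu|F(x)|$, which contradicts (iii) with $p=2$. ∎

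It remains to prove Proposition 3. From now on, $C$ denotes deterministic constants depending only on $\beta,p,a$, and $O(1)$ denotes a quantity bounded by such a constant.

## 3. Scaling and an exact formula

For $t\ge0$, the process $E_{s+t}(e^{-t}z)$ solves (1) with shifted noise and has the same limit at $-\infty$. By uniqueness,
$$\big(E_{s+t}(e^{-t}z)\big)_{s,z}\overset d=\big(E_s(z)\big)_{s,z}.\tag{3}$$
Inverting the transformation gives (3) for all real $t$. In particular, $E_s\to1$ locally uniformly on $\mathbb C$ as $s\to-\infty$.

**Lemma 4.** *Let $\operatorname{Im}z\ge0$. Almost surely, for all $s$, we have $E_s(z)\neq0$, and $\Theta_s(z)=E_s^*(z)/E_s(z)$ satisfies $|\Theta_s(z)|\le1$. For $s<t$,*
$$E_t(z)=E_s(z)\exp\Big(-i\pi z(e^t-e^s)+\sigma\int_s^t(1-\Theta_u(z))\,dZ_u\Big).\tag{4}$$

*Proof.* Let $\Delta=|E|^2-|E^*|^2$, evaluated at $z$. Itô's formula gives
$$d\Delta=2\pi e^s\operatorname{Im}z\,(|E|^2+|E^*|^2)\,ds+2\sigma\Delta\,d\operatorname{Re}Z.$$
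So $\Delta_s\exp(-2\sigma\operatorname{Re}Z_s+2\sigma^2s)$ is nondecreasing. It tends to $0$ as $s\to-\infty$, and therefore $\Delta\ge0$.

Thus $E^*=\Theta E$ with $|\Theta|\le1$, where we provisionally put $\Theta=1$ when $E=0$. Equation (1) reads
$$dE=E\big(-i\pi ze^s\,ds+\sigma(1-\Theta)\,dZ\big).$$
This gives (4), with no Itô correction because $(dZ)^2=0$. Since $E_s(z)\to1$ as $s\to-\infty$, formula (4) shows that $E_t(z)$ never vanishes. ∎

The real part of the stochastic term in (4) is a martingale with bracket at most $4\sigma^2(t-s)$. Hence, for $\operatorname{Im}z\ge0$ and $p>0$,
$$\mathbb E\big[|E_t(z)|^p\,\big|\,\mathcal F_s\big]\le|E_s(z)|^p\exp\big(p\pi e^t\operatorname{Im}z+2p^2\sigma^2(t-s)\big),\tag{5}$$
$$\mathbb E\Big[\big(\log|E_t(z)/E_s(z)|-\pi(e^t-e^s)\operatorname{Im}z\big)^2\Big]\le4\sigma^2(t-s).\tag{6}$$

Given an integer $n\ge1$, which we suppress from the notation, define
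$$W^z_r=-\operatorname{Re}\int_{-n}^{r-n}\Theta_s(z)\,dZ_s,\qquad 0\le r\le n.$$
This is an $(\mathcal F_{r-n})$-martingale with $\langle W^z\rangle_r\le r$. For real $x$ we have $|\Theta_s(x)|=1$, so $W^x$ is a standard Brownian motion. Since $\Theta_s(0)=1$, we have $W_n^0=\operatorname{Re}Z_{-n}$, and (4) gives
$$\log|E_0(z)|=\log|E_{-n}(z)|+\pi(1-e^{-n})\operatorname{Im}z+\sigma(W^z_n-W^0_n).\tag{7}$$
Formula (4) also provides a version of $W^z$ that is jointly measurable in $z$ and the sample point. We may therefore integrate these identities in $z$ by Fubini's theorem.

## 4. Proofs of (i) and (ii)

We first bound the initial term in (7) by a standard argument from ergodic theory. Let $dA$ denote area measure.

**Lemma 5.** *Almost surely, $m_n:=\max_{|z|\le e^n}|E_{-n}(z)|\le e^{o(n)}$.*

*Proof.* Let
$$\xi_n=\int_{|z|\le2,\ \operatorname{Im}z\ge0}|E_{-n}(e^nz)|^2\,dA(z)\in(0,\infty).$$
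Since $|E_{-n}(\bar z)|\le|E_{-n}(z)|$ in the upper half-plane, the sub-mean value inequality gives $m_n^2\le\xi_n$.

By (3), the sequence $(\xi_n)$ is stationary. By (5) and a change of variables, $\mathbb E[\xi_{n-1}\mid\mathcal F_{-n}]\le C\xi_n$. So the stationary sequence $\log(\xi_{n-1}/\xi_n)$ has integrable positive part. By Birkhoff's theorem, its averages $n^{-1}\log(\xi_0/\xi_n)$ converge almost surely in $[-\infty,\infty)$. They tend to $0$ in probability because $\xi_n\overset d=\xi_0$. Hence the almost sure limit is $0$. ∎

**Proof of (i).** For $z=x+iy$ with $y\ge0$ and $|z|>1$, take $n=\lceil\log|z|\rceil$ and put $V(z)=W^z_n$. By (2), (7) and Lemmas 4 and 5,
$$|G(z)|e^{-\pi y}\le(1+|q|)\,m_n\,e^{-\sigma\operatorname{Re}Z_{-n}}e^{\sigma V(z)}\le|z|^{o(1)}e^{\sigma V(z)}\qquad(|z|\to\infty).$$
Also $\mathbb Ee^{p\sigma V(z)}\le e^{p^2\sigma^2n/2}\le C|z|^{p^2/(2\beta)}$. Choose $a'$ with $\frac1p+\frac p{2\beta}<a'<a$. Then
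$$\int_{|z|>1,\ y\ge0}e^{p\sigma V(z)}|z|^{-pa'}\frac{dA(z)}{1+y^2}$$
has finite mean. Since $|G(\bar z)|=|G(z)|$, it follows that almost surely
$$\int_{\mathbb C}|G|^pw\,dA<\infty,\qquad\text{where}\quad w(z)=\frac{e^{-p\pi|y|}}{(1+|z|)^{pa}(1+y^2)}.$$
The function $|G|^p$ is subharmonic, and $w$ varies by a bounded factor on discs of radius one. Hence
$$|G(z)|^pw(z)\le C\int_{|\zeta-z|\le1}|G(\zeta)|^pw(\zeta)\,dA(\zeta).$$
The right side is bounded on $\mathbb C$ and integrable over $z\in\mathbb R$. This proves (i). ∎

**Proof of (ii).** By (2), in the upper half-plane
$$G=\tfrac{1+iq}2\,E_0\,(1+\omega\Theta_0),\qquad \omega=\frac{1-iq}{1+iq}.$$
Here $\omega$ is uniform on the unit circle and independent of $E_0$. For $|\zeta|\le1$, the variable $\log|1+\omega\zeta|$ has mean zero and is at most $\log2$. So its $L^1$ norm is at most $2\log2$.

Average $\log|G|$ over the upper semicircle of radius $e^n$, and apply (6) with $s=-n$, $t=0$. This gives
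$$J(e^n)=2(e^n-1)+\log\frac{|1+iq|}2+\frac1\pi\int_0^\pi\log|E_{-n}(e^{n+i\theta})|\,d\theta+\varepsilon_n,\qquad\mathbb E|\varepsilon_n|\le C\sqrt n.$$
The integral is finite, and by (3) its law does not depend on $n$. Hence $(J(e^n)-2e^n)/n\to0$ in probability, and so almost surely along a subsequence. ∎

## 5. Proof of (iii)

Put
$$I_s=\int_1^\infty|E_s(x)|^px^{-p\nu}\,dx.$$
It suffices to prove that $I_0=\infty$ almost surely. Indeed, $E_0$ is a linear combination of the functions (2) for any two distinct values of $q$. So if $I_0=\infty$, at most one value of $q$ makes $\int_1^\infty|G|^px^{-p\nu}dx$ finite. Since $q$ is independent of $E_0$ and has no atoms, (iii) follows for the plus sign. The minus sign follows in the same way, because $E_s^*(-z)$ solves (1) with noise $\bar Z$ and therefore has the same law as $E_s(z)$.

### Step 1. A zero–one law

Let $\Omega_s=\{I_s<\infty\}\in\mathcal F_s$. For $s<0$, inequality (5) gives
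$$\mathbb E[I_0\mid\mathcal F_s]\le e^{2p^2\sigma^2|s|}I_s,$$
so $\Omega_s\subset\Omega_0$ up to a null set. Convergence of the integral is unaffected by dilating the argument of $E_s$, so (3) gives $\mathbb P(\Omega_s)=\mathbb P(\Omega_0)$.

Thus $\Omega_0=\Omega_s$ up to a null set, for every $s<0$. By Kolmogorov's zero–one law, $\mathbb P(I_0<\infty)\in\{0,1\}$.

### Step 2. Decorrelation

The next lemma says that $W^x$ and $W^{x'}$ are nearly uncorrelated after time $n-\log|x-x'|$.

**Lemma 6.** *Let $x,x'\in\mathbb R$ and $0\le\rho\le n$ satisfy $|x-x'|\ge e^{n-\rho}$. Put $K=\langle W^x,W^{x'}\rangle$. There is a continuous martingale $N$ on $[\rho,n]$, with $N_\rho=0$, such that*
$$K_r-K_\rho=N_r+O(1),\qquad\rho\le r\le n,$$
*and the brackets $\langle N\rangle$, $\langle N,W^x\rangle$, $\langle N,W^{x'}\rangle$ are all $O(1)$.*

*Proof.* On the real line $\Theta=\bar E/E$. So (4) gives $\Theta_{r-n}(x)\overline{\Theta_{r-n}(x')}=e^{i\phi_r}$, where
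$$d\phi=v\,dr+dM,\qquad v_r=2\pi(x-x')e^{r-n},\qquad dM=2\sigma\operatorname{Im}\big[(\Theta(x)-\Theta(x'))\,dZ\big].$$
We have $dK=\cos\phi\,dr$. By Itô's formula,
$$\cos\phi\,dr=d\Big(\frac{\sin\phi}v\Big)+\frac{\sin\phi}v\Big(dr+\frac12d\langle M\rangle\Big)-\frac{\cos\phi}v\,dM.$$
Since $|v_r|^{-1}\le e^{\rho-r}$ and $d\langle M\rangle\le16\sigma^2dr$, the first two terms integrate to $O(1)$ over $[\rho,r]$.

Let $N_r=-\int_\rho^rv^{-1}\cos\phi\,dM$. Then $d\langle N\rangle\le Ce^{2(\rho-r)}dr$. By the Kunita–Watanabe inequality, $|d\langle N,W^x\rangle|\le Ce^{\rho-r}dr$, and likewise for $x'$. Integration gives the bounds on the brackets. ∎

We now define the variable whose two moments we estimate. Let $T=e^{n+2\sqrt n}$. For $x\in[T,2T]$, put
$$D_r^x=e^{\sqrt2W^x_r-r},\qquad\Gamma_x=\big\{W_r^x\le\sqrt2\,r+\sqrt n\ \text{ for all }r\in[0,n]\big\}\cap\big\{|E_0(x)|\ge x^\nu\big\},$$
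and let
$$S_n=\frac1T\int_T^{2T}D^x_n\mathbf 1_{\Gamma_x}\,dx.$$
Each $D^x$ is a martingale with $D_0^x=1$. On $\Gamma_x$ we have
$$D^x_r\le e^{r+\sqrt{2n}},\qquad0\le r\le n.\tag{8}$$
In particular $D_n^x\le T$ on $\Gamma_x$, and so
$$S_n\le\int_T^{2T}|E_0(x)|^px^{-p\nu}\,dx.\tag{9}$$

### Step 3. The first moment has a positive limit

Take any sequence $x=x_n\in[T,2T]$. Define $d\mathbb Q=D^x_n\,d\mathbb P$ and $K=\langle W^x,W^0\rangle$. By Girsanov's theorem,
$$U_r=W^x_r-\sqrt2\,r,\qquad U'_r=W^0_r-\sqrt2\,K_r$$
are Brownian motions under $\mathbb Q$, with covariation $K$.

Apply Lemma 6 with $x'=0$ and $\rho=0$. It shows that $K$ differs by $O(1)$ from $N-\sqrt2\langle N,W^x\rangle$, which is a $\mathbb Q$-martingale with bracket $O(1)$. Hence
$$\mathbb E_{\mathbb Q}K_r^2\le C,\qquad0\le r\le n.\tag{10}$$

The martingale central limit theorem [EK, Theorem 7.1.4] says that continuous vector martingales started at $0$ converge in law to standard Brownian motion if their bracket matrices converge in probability to $t\,\mathrm{Id}$ at each time $t$. By (10), it applies here. Under $\mathbb Q$, the pair $n^{-1/2}(U_{nt},U'_{nt})_{0\le t\le1}$ converges in law to a pair $(B,B')$ of independent standard Brownian motions.

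Next consider the initial term in (7). By (3), $E_{-\log x}(x)$ has the law of $E_0(1)$, which is almost surely nonzero. By (6), $\log|E_{-n}(x)/E_{-\log x}(x)|$ has second moment at most $4\sigma^2(\log x-n)\le C\sqrt n$. Thus $n^{-1/2}\log|E_{-n}(x)|\to0$ in probability. The same holds under $\mathbb Q$, which agrees with $\mathbb P$ on $\mathcal F_{-n}$.

Since $\nu=\sqrt2\sigma$ and $\log x=n+2\sqrt n+O(1)$, formulas (7) and (10) give
$$\frac{\log|E_0(x)|-\nu\log x}{\sigma\sqrt n}=\frac{U_n-U'_n}{\sqrt n}-2\sqrt2+o(1)$$
in $\mathbb Q$-probability. Therefore
$$\mathbb E[D^x_n\mathbf 1_{\Gamma_x}]=\mathbb Q(\Gamma_x)\longrightarrow c_0:=\mathbb P\Big(\max_{[0,1]}B\le1,\ B_1-B'_1\ge2\sqrt2\Big)>0,$$
as the boundary of the limiting event has probability zero. The sequence $x_n$ was arbitrary, so the convergence is uniform in $x\in[T,2T]$. Hence $\mathbb ES_n\to c_0$.

### Step 4. The second moment is bounded

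Let $x,x',\rho,K,N$ be as in Lemma 6. On $[\rho,n]$, put
$$L_r=\sqrt2\,\big(W^x_r-W^x_\rho+W^{x'}_r-W^{x'}_\rho\big).$$
Then $\frac12\langle L\rangle_n=2(n-\rho)+2(K_n-K_\rho)$. By Lemma 6,
$$\log\frac{D^x_nD^{x'}_n}{D^x_\rho D^{x'}_\rho}=L_n-\tfrac12\langle L\rangle_n+2(K_n-K_\rho)=(L+2N)_n-\tfrac12\langle L+2N\rangle_n+O(1).$$
A stochastic exponential is a supermartingale, so
$$\mathbb E\big[D^x_nD^{x'}_n\,\big|\,\mathcal F_{\rho-n}\big]\le C\,D^x_\rho D^{x'}_\rho.\tag{11}$$
For $\rho=n$, this bound holds trivially for all $x,x'$.

Now let $x,x'\in[T,2T]$ and $d=\max(1,|x-x'|)$. If $d\ge e^n$, then (11) with $\rho=0$ gives $\mathbb E[D_n^xD_n^{x'}]\le C$. Otherwise take $\rho=n-\log d$. By (8) and (11),
$$\mathbb E\big[D^x_nD^{x'}_n\mathbf 1_{\Gamma_x}\big]\le C\,\mathbb E\Big[D^x_\rho D^{x'}_\rho\,\mathbf 1\{D^x_\rho\le e^{\rho+\sqrt{2n}}\}\Big]\le Ce^{\rho+\sqrt{2n}}=\frac{Ce^{n+\sqrt{2n}}}d.$$
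Integrating over $x$ and $x'$, we obtain
$$\mathbb ES_n^2\le C+\frac{Cn\,e^{n+\sqrt{2n}}}T=C+Cn\,e^{-(2-\sqrt2)\sqrt n},$$
which is bounded in $n$.

### Step 5. Conclusion

Suppose that $I_0<\infty$ almost surely. Then $S_n\to0$ almost surely by (9). By Step 4 the $S_n$ are uniformly integrable, so $\mathbb ES_n\to0$. This contradicts Step 3. By Step 1, $I_0=\infty$ almost surely.

This proves (iii), and completes the proofs of Proposition 3 and Theorem 1. ∎

## 6. Proof of Theorem 2

Every $F\in\mathrm{PW}^p$ is bounded on $\mathbb R$, and hence satisfies $|F(z)|\le C_Fe^{\pi|\operatorname{Im}z|}$ [Bo, Theorems 6.7.1 and 6.2.4]. So the argument of Section 2 applies with $k=\lfloor\kappa\rfloor$, using (i) with exponent $\min(p,\sqrt{2\beta})$, provided (iii) holds with $\kappa$ in place of $\nu$. For $p\ge\sqrt{2\beta}$ this has already been proved.

Let $p<\sqrt{2\beta}$ and put $\gamma=p\sigma<\sqrt2$, so that $p\kappa=1+\gamma^2/2$. Repeat Section 5 with $\kappa$ in place of $\nu$, the same $T$, and
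$$D^x_r=e^{\gamma W^x_r-\gamma^2r/2},$$
$$\Gamma_x=\big\{W^x_r\le\gamma r+\sqrt n\ \text{ for all }r\in[0,n]\big\}\cap\big\{D_n^x\le T|E_0(x)|^px^{-p\kappa}\big\}.$$
Steps 1 and 2 are unchanged. Inequality (8) holds because $\gamma<\sqrt2$, and (9) holds by the definition of $\Gamma_x$. Step 4 holds with the coefficient $\gamma$ in the definition of $L$, and with $L+\gamma^2N$ in place of $L+2N$.

In Step 3, take $U_r=W_r^x-\gamma r$ and $U'_r=W^0_r-\gamma K_r$. Formula (7) now gives
$$\frac1{\gamma\sqrt n}\log\frac{T|E_0(x)|^px^{-p\kappa}}{D^x_n}=-\frac{U'_n}{\sqrt n}-\gamma+o(1)$$
in $\mathbb Q$-probability. So $\mathbb ES_n\to\mathbb P(\max_{[0,1]}B\le1,\ B'_1\le-\gamma)>0$, and Step 5 concludes as before. ∎
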